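\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmx}{Theorem}
\newtheorem{corx}[thmx]{Corollary}
\newtheorem{quex}[thmx]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\efin}{\underline{E}}
\newcommand{\evc}{\underline{\underline{E}}}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\vcd}{vcd}
\DeclareMathOperator{\gd}{gd}
\DeclareMathOperator{\cdfin}{\underline{cd}}
\DeclareMathOperator{\gdfin}{\underline{gd}}
\DeclareMathOperator{\gdvc}{\underline{\underline{gd}}}
\DeclareMathOperator{\Lk}{Lk}

\begin{document}

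\title{The virtually cyclic dimension of torsion-free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20F65, 20J05, 55R35, 57M07}
\keywords{Classifying spaces for families, virtually cyclic dimension, Brown's question, quasi-isometry classes}

\begin{abstract}
Let $n<m\le \frac32(n-1)$ be integers. We construct a torsion-free group of type $F$ with geometric dimension $n$ and virtually cyclic dimension $m$, and continuously many quasi-isometry classes of one-ended torsion-free groups with the same two dimensions. The earlier examples known to us reach the ratio $4/3$ in the limit.

The construction starts from a virtually torsion-free hyperbolic group with virtual cohomological dimension $2$ and proper cohomological dimension $3$, in which every non-trivial finite subgroup has prime order. We do not decide whether the virtually cyclic dimension of a torsion-free group is bounded by a function of its geometric dimension.
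\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

For a group $G$ and a family $\calF$ of subgroups, a model for $E_\calF G$ is a $G$-CW-complex with stabilizers in $\calF$ in which each member of $\calF$ has contractible fixed set. The least dimension of a model is $\gd_\calF(G)$. We write $\gd(G)$, $\gdfin(G)$ and $\gdvc(G)$ for the families of trivial, finite and virtually cyclic subgroups, and $EG$, $\efin G$ and $\evc G$ for the corresponding spaces. Our main result concerns the first and last of these dimensions.

\begin{thmx}\label{thm:main}
Let $n$ and $m$ be integers with $n<m\le\frac32(n-1)$. The class of finitely generated torsion-free groups $G$ with
\[\gd(G)=n\quad\text{and}\quad\gdvc(G)=m\]
contains a group of type $F$, and it contains continuously many one-ended groups no two of which are quasi-isometric.
\end{thmx}

The inequality $\gdvc(G)\le\gdfin(G)+1$ holds for hyperbolic groups, for virtually polycyclic groups and in many other cases~\cite{LW12}. L\"uck asked whether it always holds. Degrijse and Petrosyan~\cite{DP14} showed that it fails by arbitrarily large amounts for groups of type $F$. Their method starts from a virtually torsion-free group whose finite subgroups are cyclic and whose proper dimension exceeds its virtual cohomological dimension. In the examples of this kind that we know, see~\cite{DP14} and~\cite[Corollary~1.2]{LP17}, each unit of excess costs three dimensions. This leads to the ratio $4/3$. In Theorem~\ref{thm:main} each unit costs two dimensions; for instance there is a torsion-free group with $\gd=7$ and $\gdvc=9$.

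This is a quantitative advance. It falls short of the main problem on the subject, which is whether there is any bound at all; see Question~\ref{q:bound}.

The first ingredient of the proof is a new answer to Brown's question of whether $\gdfin(G)=\vcd(G)$ for virtually torsion-free groups. For a $G$-CW-complex $X$, let $X^\sing$ be the set of points with non-trivial stabilizer.

\begin{thmx}\label{thm:block}
Let $p$ and $q$ be distinct primes. There are a virtually torsion-free hyperbolic group $G$ and a cocompact $3$-dimensional model $X$ for $\efin G$ with the following properties.
\begin{enumerate}
\item Every non-trivial finite subgroup of $G$ has order $p$ or $q$.
\item $\vcd(G)=2$, and $G$ contains the fundamental group of a closed aspherical surface.
\item $H^3(X/G,X^\sing/G;\Z)\cong\Z$.
\item Some class in $H^2(G;\Z)$ has non-zero restriction to every non-trivial finite subgroup.
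\end{enumerate}
\end{thmx}

The group in (3) is a Bredon cohomology group of $G$, see~\cite[Proposition~2.1]{LP17}. Hence the proper cohomological dimension $\cdfin(G)$ is $3$. The first groups with $\cdfin>\vcd$ are due to Leary and Nucinkis~\cite{LN03}, and the first ones with a cocompact $\efin G$ to Leary and Petrosyan~\cite{LP17}. The latter obtain $(\vcd,\cdfin)=(2,3)$ with non-cyclic finite subgroups, and $(3,4)$ with finite subgroups of prime order.

We detect the proper dimension as they do, by cohomology relative to the singular set. What differs is the way in which the ordinary top cohomology is removed. They use a finite group acting on an acyclic complex. We instead attach a cone over a labelled graph, chosen so that a single element of $G$ becomes an alternating sum of cosets of subgroups of prime order. Forcing a combinatorial configuration into a group through a labelled graph is an idea of Rips and Segev~\cite{RS87}.

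The second ingredient passes from proper to virtually cyclic dimension. Its lower bound is the standard fixed point argument, see~\cite{LW12,DP14}.

\begin{thmx}\label{thm:central}
Let $G_1,\dots,G_t$ be hyperbolic groups, and suppose that $\efin G_i$ has a model of dimension $d_i\ge1$. If $\Gamma$ is a torsion-free central extension of $G=G_1\times\dots\times G_t$ by $\Z$, then
\[\gdfin(G)\le\gdvc(\Gamma)\le\max\{\gd(\Gamma)+1,\ d_1+\dots+d_t\}.\]
\end{thmx}

The third ingredient turns one example into continuously many. It follows quickly from the work of Mart\'inez-Pedroza and S\'anchez Salda\~na~\cite{MS21} on Bowditch's taut spectrum and on dimensions of small cancellation products.

\begin{thmx}\label{thm:many}
Let $A$ be a finitely presented, one-ended, torsion-free group with $2\le\gd(A)<\gdvc(A)<\infty$. There are continuously many quasi-isometry classes of finitely generated one-ended torsion-free groups $G$ with $\gd(G)=\gd(A)$ and $\gdvc(G)=\gdvc(A)$.
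\end{thmx}

The main result is deduced from these three statements as follows.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $r=m-n+1\ge 2$ and $s=3n-2m-3\ge0$, so that $n=2r+s+1$ and $m=3r+s$. Apply Theorem~\ref{thm:block} to $r$ disjoint pairs of primes. We obtain groups $G_i$, complexes $X_i$ and classes $e_i\in H^2(G_i;\Z)$. Let
\[G=G_1\times\dots\times G_r\times\Z^s,\qquad X=X_1\times\dots\times X_r\times\R^s.\]
Then $X$ is a cocompact $m$-dimensional model for $\efin G$. The pair $(X/G,X^\sing/G)$ is the product of the pairs $(X_i/G_i,X_i^\sing/G_i)$ and an $s$-torus. By the K\"unneth formula its cohomology in degree $m$ is $\Z$. Any other model is $G$-homotopy equivalent to $X$, and $G$-maps and $G$-homotopies preserve singular sets. Therefore $\gdfin(G)=m$.

Let $\Gamma$ be the central extension of $G$ by $\Z$ whose class is the sum of the pullbacks of the $e_i$. Since the pairs of primes are disjoint, a subgroup of prime order of $G$ lies in a single factor $G_i$. The extension does not split over it, by Theorem~\ref{thm:block}(4). Hence $\Gamma$ is torsion-free. It acts cocompactly on the contractible complex $X$ with infinite cyclic stabilizers, so it is of type $F$, see~\cite[Section~7.3]{Geo08}.

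By Theorem~\ref{thm:block}(2), $\Gamma$ has a subgroup of finite index with cohomological dimension at most $2r+s+1=n$. Serre's theorem~\cite[VIII.3.1]{Bro82} gives $\cd(\Gamma)\le n$. The preimage in $\Gamma$ of a product of $r$ surface groups and $\Z^s$ is the fundamental group of a closed aspherical $n$-manifold. Thus $\cd(\Gamma)=n$, and $\gd(\Gamma)=n$ because $n\ge3$.

Now apply Theorem~\ref{thm:central}, counting each factor $\Z$ as a hyperbolic group with $d_i=1$. Since $n+1\le m$, it gives $\gdvc(\Gamma)=m$. Finally, $\Gamma$ is not cyclic and has non-trivial center, so it is one-ended by Stallings' theorem. Theorem~\ref{thm:many} applies with $A=\Gamma$.
\end{proof}

\subsection*{Other results}
Let $\ell(G)$ be the largest number of terms in a chain of non-trivial finite subgroups of $G$. L\"uck~\cite{Lu00} proved that $\cdfin(G)\le\vcd(G)+\ell(G)$ for virtually torsion-free groups. Equality is attained in~\cite[Corollary~1.2]{LP17} with $\vcd(G)=3\ell(G)$.

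\begin{corx}
For integers $r\ge1$ and $d\ge2r$ there is a virtually torsion-free group $G$, with a cocompact model for $\efin G$ and with all finite subgroups cyclic, such that $\vcd(G)=d$, $\ell(G)=r$ and $\cdfin(G)=d+r$.
\end{corx}

\begin{proof}
Take the product $G$ of the preceding proof with $s=d-2r$. Its maximal finite subgroups are products of at most $r$ groups of distinct prime orders, and $r$ factors do occur. The dimensions are computed as above.
\end{proof}

\subsection*{A couple of questions}
Our construction removes one dimension from each three-dimensional factor, so it cannot pass the ratio $3/2$.

\begin{quex}\label{q:bound}
Is there a function $f$ such that $\gdvc(G)\le f(\gd(G))$ for all torsion-free groups $G$ of finite dimension?
\end{quex}

This is closely related to the questions discussed in~\cite{DP14}.

\begin{quex}
What is the least $n$ for which some torsion-free group has $\gd=n$ and $\gdvc\ge n+2$? By Theorem~\ref{thm:main} it is at most $7$.
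\end{quex}

\subsection*{Organization}
Section~\ref{sec:patterns} constructs the labelled graphs. Section~\ref{sec:block} uses them to prove Theorem~\ref{thm:block}. Theorem~\ref{thm:central} is proved in Section~\ref{sec:central}, and Theorem~\ref{thm:many} in Section~\ref{sec:many}.

\section{Coset patterns of large girth}\label{sec:patterns}

Fix distinct primes $p$ and $q$, and let $F=(\Z/p)^2\oplus(\Z/q)^2$, written additively.

\begin{definition}
A \emph{coset pattern} is a finite bipartite graph $\Theta$, with multiple edges allowed, together with the following data. Write its vertex set as $J=J^+\sqcup J^-$.
\begin{enumerate}
\item Each $\beta\in J$ is labelled by a coset $C_\beta$ of a subgroup $A_\beta\le F$ of order $p$ or $q$. The subgroups $A_\beta$ generate $F$.
\item There is a distinguished vertex $o\in J^+$, and $0\in C_o$.
\item Each edge $e$ is labelled by an element $\lambda(e)\in F$. The map $\lambda$ sends the edges at $\beta$ bijectively onto $C_\beta$ if $\beta\ne o$, and bijectively onto $C_o\smallsetminus\{0\}$ if $\beta=o$.
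\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:pattern}
There is a coset pattern of girth at least $6$.
\end{proposition}

\begin{proof}
For $S\subseteq F$ let $\mathbf 1_S\colon F\to\Z$ be the indicator function. Let $P=(\Z/p)^2\le F$. Summing over the $p+1$ subgroups $L\le P$ of order $p$ gives the classical identity
\[\sum_L\mathbf 1_L=p\,\mathbf 1_{\{0\}}+\mathbf 1_P.\]
Since $P$ is a disjoint union of cosets of any one $L$, the function $p\,\mathbf 1_{\{0\}}$ is an integer combination of indicator functions of cosets of size $p$. The same holds for $q$. As $p$ and $q$ are coprime, there are finite families of cosets of size $p$ or $q$, with repetitions allowed, such that
\[\mathbf 1_{\{0\}}=\sum_{\beta\in J^+}\mathbf 1_{C_\beta}-\sum_{\beta\in J^-}\mathbf 1_{C_\beta}.\]
Add every subgroup of prime order to both families, so that (1) holds. Choose $o\in J^+$ with $0\in C_o$. If we disregard this one occurrence of $0$, each $f\in F$ lies in equally many cosets of the two families. For each $f$, match those cosets by edges labelled $f$. The result is a coset pattern $\Theta_0$.

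It remains to increase the girth. Let $e$ be an edge of $\Theta_0$, with label $f$ and endpoints $\beta^\pm\in J^\pm$. Choose a coset $C$ of size $p$ containing $f$. Consider the graph with one positive and one negative vertex, both labelled $C$, joined by $p$ edges labelled by the elements of $C$. Free groups are residually finite, so this graph has a finite cover $B_e$ of girth at least $6$. Lift the signs and labels to $B_e$. Choose an edge $e'$ of $B_e$ with label $f$, and let $b^+$ and $b^-$ be its positive and negative endpoints. Delete $e$ and $e'$, and insert edges $\beta^+b^-$ and $b^+\beta^-$, both labelled $f$.

Do this for every edge of $\Theta_0$, using disjoint graphs $B_e$. The labels at each vertex are unchanged, so we obtain a coset pattern. An embedded cycle in it either lies in some $B_e$, or contains a path from $b^+$ to $b^-$ in some $B_e\smallsetminus e'$. Such a path has length at least $5$. In both cases the cycle has length at least $6$.
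\end{proof}

\section{Hyperbolic groups with torsion of prime order}\label{sec:block}

This section proves Theorem~\ref{thm:block}. Fix a coset pattern $\Theta$ as in Proposition~\ref{prop:pattern}. We build a finite complex $Z$ with an action of $F$, and $G$ will be the group of lifts of $F$ to the universal cover.

\subsection{A cubical \texorpdfstring{$3$}{3}-manifold}
A simplicial complex is \emph{flag-no-square} if it is flag and has no induced cycle of length $4$. Every $2$-dimensional simplicial complex has a flag-no-square subdivision~\cite{Dra99,PS09}. Subdividing does not decrease the combinatorial distance between vertices. We can therefore choose a flag-no-square triangulation $\Delta$ of the $2$-sphere, with vertex set $V$, and identify $J$ with a subset of $V$ whose elements are at pairwise distance at least $4$.

The next construction is a variant of Davis' reflection construction~\cite{Dav08}. Let $M$ be the cubical subcomplex of $[0,1]^V$ consisting of the points $x$ for which
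\[\{v\in V\smallsetminus J\colon 0<x_v<1\}\cup\{\beta\in J\colon x_\beta>0\}\]
is empty or spans a simplex of $\Delta$. For $\beta\in J$ let $M_\beta=\{x\in M\colon x_\beta=1\}$. These subcomplexes are pairwise disjoint. We write $\mathbf 0$ for the origin, $m_\beta\in M_\beta$ for the basis vector with index $\beta$, and $\epsilon_\beta$ for the edge from $\mathbf 0$ to $m_\beta$.

\begin{lemma}\label{lem:manifold}
$M$ is a compact connected orientable $3$-manifold with boundary $\bigsqcup_{\beta\in J}M_\beta$.
\end{lemma}

\begin{proof}
A vertex of $M_\beta$ has as link the star of $\beta$ in $\Delta$, which is a disk. Every other vertex has link $\Delta$. So $M$ is a $3$-manifold with the stated boundary. It contains the $1$-skeleton of $[0,1]^{V\smallsetminus J}\times\{0\}^J$, and each remaining vertex is adjacent to this graph. Hence $M$ is connected.

Orient $\Delta$. A $3$-cube of $M$ has free coordinates indexed by a triangle $\sigma$ of $\Delta$, and constant coordinates $x_v\in\{0,1\}$ for $v\notin\sigma$. Give it the orientation determined by that of $\sigma$, multiplied by $(-1)^{\sum_{v\notin\sigma}x_v}$.

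Consider an interior square with free coordinates $u,v$, and let $c$ be the sum of its constant coordinates. Let $(w,u,v)$ and $(w',u,v)$ be the two triangles of $\Delta$ containing $u$ and $v$, the first positively and the second negatively oriented. The two corresponding cubes induce on the square the orientation $(u,v)$ multiplied by $(-1)^{c+1}$ and by $(-1)^{c}$ respectively. So the orientations are coherent.
\end{proof}

\subsection{The complex \texorpdfstring{$Z$}{Z}}
Let $Z_0$ be the quotient of $F\times M$ by the identifications
\[(f,x)\sim(f+a,x)\qquad\text{for }x\in M_\beta,\ a\in A_\beta.\]
Write $[f,x]$ for the class of $(f,x)$, and call the image of $\{f\}\times M$ the \emph{sheet} $f$.

Let $K$ be the following square complex. Its vertices are an apex $\ast$, the elements of $J$, and the edges of $\Theta$. It has an edge from $\ast$ to each $\beta\in J$, and an edge from $\beta$ to $e$ whenever $\beta$ is an endpoint of $e$. For each edge $e$ of $\Theta$, with endpoints $\beta$ and $\beta'$, it has one square with consecutive vertices $\ast,\beta,e,\beta'$. Thus $K$ is the cone over the barycentric subdivision $\Theta'$ of $\Theta$. In particular it is contractible.

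For each $f\in F$ attach a copy $K_f$ of $K$ to $Z_0$ along the map $\Theta'\to Z_0$ given by
\[e\mapsto[f+\lambda(e),\mathbf 0],\qquad \beta\mapsto[f+c,m_\beta]\quad(c\in C_\beta),\]
which sends the edge from $\beta$ to $e$ to the copy of $\epsilon_\beta$ in the sheet $f+\lambda(e)$. The image of $\beta$ does not depend on $c$, because $C_\beta$ is a coset of $A_\beta$. Call the resulting complex $Z$. It is connected because the $A_\beta$ generate $F$.

The group $F$ acts on $Z$ by translating the indices of the sheets and of the cones. A point $[f,x]$ with $x\in M_\beta$ has stabilizer $A_\beta$, and all other points have trivial stabilizer. An element that preserves a cell fixes it pointwise. We have
\begin{equation}\label{eq:quotient}
Z^\sing=\bigsqcup_{\beta\in J}(F/A_\beta)\times M_\beta,\qquad (Z/F,Z^\sing/F)=(M\cup K,\partial M).
\end{equation}

\begin{proposition}\label{prop:cat}
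$Z$ has an $F$-invariant piecewise hyperbolic metric that is locally $\mathrm{CAT}(-1)$.
\end{proposition}

\begin{proof}
Fix a small $a>0$. A $3$-cube of $M$ has at most one free coordinate in $J$. If it has none, make it a regular hyperbolic cube with edge length $a$. If it has the free coordinate $\beta\in J$, make it one half of such a cube, with the face $x_\beta=1$ as the mid-plane.

Make each square $(\ast,\beta,e,\beta')$ a hyperbolic quadrilateral with right angles at $\beta$, $e$ and $\beta'$, whose two sides at $e$ have length $a/2$. These metrics agree on common faces. As $a\to0$, all angles of $2$-cells tend to $\pi/2$. By~\cite[II.5.2]{BH99} it suffices to show that the vertex links are $\mathrm{CAT}(1)$ when $a$ is small.

\emph{Apexes.} The link is $\Theta$, with edges of length close to $\pi/2$. It has girth at least $6$, so it is $\mathrm{CAT}(1)$.

\emph{Vertices $[f,x]$ with $x\notin\partial M$.} If $x\ne\mathbf 0$ the link is $\Delta$. If $x=\mathbf 0$, each edge $e$ of $\Theta$ contributes exactly one further corner, which belongs to $K_{f-\lambda(e)}$. The link is then $\Delta\cup\Theta$, glued along $J$.

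An embedded cycle of $\Delta\cup\Theta$ that uses an edge of $\Theta$ either lies in $\Theta$ or contains a path in $\Delta$ between distinct elements of $J$. So it has length at least $5$. Hence $\Delta\cup\Theta$ is a flag-no-square simplicial complex. By a result of Gromov and Moussong, a finite flag-no-square complex with spherical simplices is $\mathrm{CAT}(1)$ whenever all edge lengths are close enough to $\pi/2$, see~\cite[Appendix~I.6]{Dav08}.

\emph{Vertices $[f,x]$ with $x\in M_\beta$.} The link in $Z_0$ is the spherical join of the discrete set $S=f+A_\beta$ of sheets with the circle $\Lk_\Delta(\beta)$. This circle has at least $5$ edges, so the join is $\mathrm{CAT}(1)$. If $x\ne m_\beta$ this is the whole link.

If $x=m_\beta$, each cone through the vertex adds one new vertex to the link, joined by arcs of length $\pi/2$ to distinct points of $S$. The added part is a bipartite graph without multiple edges, so it is $\mathrm{CAT}(1)$. Distinct points of $S$ are at distance at least $\pi$ both in this graph and in the join. Gluing the two along $S$ therefore gives a $\mathrm{CAT}(1)$ space.
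\end{proof}

Let $X$ be the universal cover of $Z$, let $N=\pi_1(Z)$, and let $G$ be the group of all lifts to $X$ of elements of $F$. Then $N$ is torsion-free and $G/N\cong F$. The stabilizer in $G$ of a point of $X$ maps isomorphically onto the stabilizer in $F$ of its image in $Z$.

\subsection{Vanishing of the top cohomology}
The next proposition is the reason for attaching the cones.

\begin{proposition}\label{prop:vanish}
The compactly supported cohomology group $H^3_c(X;\Z)$ is zero.
\end{proposition}

\begin{proof}
Each $3$-cube $\kappa$ of $X$ lies over a $3$-cube of $M\subseteq Z/F$ and inherits its orientation. Let $[\kappa]\in H_c^3(X;\Z)$ be the class of the cochain with value $1$ on $\kappa$ and $0$ on all other cubes. These classes generate the group. The coboundaries of single squares give two kinds of relations.
\begin{itemize}
\item[(a)] A square over an interior square of $M$ is a face of exactly two $3$-cubes $\kappa$ and $\kappa'$. They induce opposite orientations on it, so $[\kappa]=[\kappa']$.
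\item[(b)] A square over $M_\beta$ is a face of exactly $|A_\beta|$ cubes, one in each adjacent sheet. They induce the same orientation on it, so their classes sum to zero.
\end{itemize}

Call a vertex of $X$ over $\mathbf 0$ a \emph{hub}. By (a), all $3$-cubes at a hub $h$ have the same class, which we denote by $u(h)$. Since $M$ is a connected manifold, (a) also shows that each $[\kappa]$ equals $u(h)$ for some hub $h$. It is enough to prove that $u(h)=0$ for every hub.

Let $y$ be a vertex of $X$ over $m_\beta$. There are exactly $|A_\beta|$ edges at $y$ over $\epsilon_\beta$, one for each adjacent sheet, and each of them ends at a hub. Choose a square at $y$ over $M_\beta$. The cubes containing it contain one of these edges each. So (b) gives
\begin{equation}\label{eq:norm}
\sum_{h'}u(h')=0,
\end{equation}
where $h'$ runs over the far endpoints of these edges.

Now let $h$ be a hub, lying over $[f,\mathbf 0]\in Z$. Let $y_o$ be the other endpoint of the edge at $h$ over $\epsilon_o$. Since $0\in C_o$, the image of $y_o$ in $Z$ is the point where the vertex $o$ of $K_f$ is attached. As $K$ is simply connected, the map $K_f\to Z$ has a lift to $X$ that sends $o$ to $y_o$. Let $y_\beta$ and $h_e$ be the images of the vertices $\beta$ and $e$ under this lift.

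For $\beta\ne o$, the sheets adjacent to $y_\beta$ are indexed by $f+C_\beta$. By the definition of a coset pattern, the edges from $y_\beta$ to the $h_e$, for $e$ incident to $\beta$, use each of these sheets exactly once. For $\beta=o$ they use each sheet except $f$, and the edge in the sheet $f$ leads to $h$. Thus \eqref{eq:norm} reads
\[\sum_{e\ni\beta}u(h_e)=0\quad(\beta\ne o),\qquad u(h)+\sum_{e\ni o}u(h_e)=0.\]
Add these equations over $\beta\in J^+$ and subtract them over $\beta\in J^-$. Each edge of $\Theta$ has one endpoint in each part, so every term $u(h_e)$ cancels. What remains is $u(h)=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:block}}
By Proposition~\ref{prop:cat}, $G$ acts properly and cocompactly on the $\mathrm{CAT}(-1)$ complex $X$. Hence $G$ is hyperbolic. Finite subgroups have non-empty convex fixed sets, so $X$ is a model for $\efin G$. All point stabilizers have order $1$, $p$ or $q$, which proves (1).

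The complex $Z$ is a finite $3$-dimensional $K(N,1)$. Therefore $\cd(N)$ is the largest $k$ with $H^k_c(X;\Z)\neq0$, see~\cite[VIII.6.7 and VIII.7.5]{Bro82}. Proposition~\ref{prop:vanish} gives $\cd(N)\le2$. A component of $Z^\sing$ is a closed surface by~\eqref{eq:quotient}. It is locally convex, being a component of the fixed set of a group of isometries. So it is aspherical and its fundamental group embeds in $N$. This proves (2).

We have $(X/G,X^\sing/G)=(M\cup K,\partial M)$. The cells added by $K$ have dimension at most $2$ and are not faces of $3$-cells. Hence the third cohomology of this pair is $H^3(M,\partial M;\Z)$, which is $\Z$ by Lemma~\ref{lem:manifold}. This proves (3).

For (4), let $H_G^*$ denote integral Borel equivariant cohomology, and consider the exact sequence
\[H^2(G;\Z)=H_G^2(X)\longrightarrow H^2_G(X^\sing)\longrightarrow H^3_G(X,X^\sing).\]
The action is free outside $X^\sing$, so the last group is $H^3(X/G,X^\sing/G;\Z)\cong\Z$. Since $N$ acts freely, \eqref{eq:quotient} gives
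\[H^2_G(X^\sing)=H^2_F(Z^\sing)=\bigoplus_{\beta\in J}H^2(BA_\beta\times M_\beta;\Z).\]
Take the element whose component at each $\beta$ is pulled back from a generator of $H^2(BA_\beta;\Z)\cong\Z/|A_\beta|$. It has finite order, so it maps to zero in $\Z$ and comes from a class $e\in H^2(G;\Z)$.

A non-trivial finite subgroup $H$ of $G$ is the full stabilizer of a point over some $M_\beta$. The restriction of $e$ to $H$ can be computed on the orbit of that point. It is the chosen generator, under the isomorphism $H\cong A_\beta$. \qed

\section{Virtually cyclic dimension of central extensions}\label{sec:central}

\subsection{Two auxiliary results}
Let $H$ be an infinite cyclic subgroup of a torsion-free group $\Gamma$. Write $N[H]$ for its commensurator. Let $\calF[H]$ be the family consisting of the trivial subgroup and the subgroups of $N[H]$ that are commensurable with $H$. The pushout of L\"uck and Weiermann~\cite[Theorem~2.3 and Remark~2.5]{LW12} gives
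\begin{equation}\label{eq:LW}
\gdvc(\Gamma)\le\max\Big\{\gd(\Gamma)+1,\ \sup_H\gd_{\calF[H]}(N[H])\Big\}.
\end{equation}

We also use the following inequality, see~\cite{Lu00} and~\cite[Proposition~3.4]{MS21}. If $\calF\subseteq\calG$ are families of subgroups of a group $L$, and $Y$ is a model for $E_\calG L$, then
\begin{equation}\label{eq:HL}
\gd_\calF(L)\le\sup\{\gd_{\calF\cap L_\sigma}(L_\sigma)+\dim\sigma\colon \sigma\text{ is a cell of }Y\}.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:central}}
Let $C\cong\Z$ be the kernel of $\Gamma\to G$, and let $E$ be a model for $\evc\Gamma$. A subgroup of $\Gamma$ containing $C$ is virtually cyclic exactly when its image in $G$ is finite. Hence the fixed set $E^C$ is a model for $\efin G$. This gives the lower bound.

For the upper bound, by~\eqref{eq:LW} it is enough to show that $\gd_{\calF[H]}(N[H])\le\sum_i d_i$ for each infinite cyclic subgroup $H$. Let $I$ be the set of indices $i$ for which $H$ has infinite image in $G_i$. In a hyperbolic group the commensurator of an infinite cyclic subgroup is virtually cyclic. So $N[H]$ has virtually cyclic image in $G_i$ for every $i\in I$.

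Let $Y$ be the product, over $i\notin I$, of the given models for $\efin G_i$. Then $Y$ is a model for $E_\calG N[H]$, where $\calG$ is the family of subgroups with finite image in $\prod_{i\notin I}G_i$. This family contains $\calF[H]$.

Let $S\le N[H]$ be the stabilizer of a cell of $Y$. Its image in $G$ is virtually free abelian of rank at most $|I|$. Thus $S$ is finitely generated and virtually nilpotent, of Hirsch length at most $|I|+1$. It contains a subgroup of finite index of $H$, since such a subgroup acts trivially on $Y$.

Choose a nilpotent normal subgroup $S_0$ of finite index in $S$. In a torsion-free nilpotent group, a relation $gh^ag^{-1}=h^b$ with $h\neq1$ and $a\ne0$ forces $a=b$, and then $gh=hg$ by uniqueness of roots. Therefore $H\cap S_0$ is central in $S_0$. It has finitely many conjugates in $S$, all commensurable with $H$. Their intersection $H'$ is an infinite cyclic normal subgroup of $S$.

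The family $\calF[H]\cap S$ consists of the subgroups with finite image in $S/H'$. So a model for $\efin(S/H')$ is also a model for $E_{\calF[H]\cap S}S$. The proper geometric dimension of a virtually polycyclic group is its Hirsch length~\cite[Example~5.26]{Lu05}, and for $S/H'$ this is at most $|I|$. Now \eqref{eq:HL} gives
\[\gd_{\calF[H]}(N[H])\le|I|+\sum_{i\notin I}d_i\le d_1+\dots+d_t,\]
as required. \qed

\section{Small cancellation products}\label{sec:many}

This section proves Theorem~\ref{thm:many}. Bowditch~\cite{Bow98} attached to each finitely generated group a set of natural numbers, its taut spectrum, whose equivalence class is a quasi-isometry invariant. It is finite for finitely presented groups. He also constructed continuously many torsion-free two-generator $C'(1/6)$ groups $B_\alpha$ with pairwise inequivalent spectra. We may assume that none of them is free. They are then one-ended, and $\gd(B_\alpha)\le2$ and $\gdvc(B_\alpha)\le2$; see Propositions~3.6 and~5.3 and the proof of the main theorem in~\cite{MS21}.

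We need the following special case of~\cite[Theorems~2.4, 4.1 and~5.1]{MS21}.

\begin{theorem}[Mart\'inez-Pedroza and S\'anchez Salda\~na]\label{thm:MS}
Let $A$ and $B$ be finitely generated one-ended torsion-free groups. Let $G$ be the quotient of $A\ast B$ by a single relator satisfying the $C'(1/12)$ condition over the free product. Then $G$ is one-ended, $\gdfin(G)=\max\{\gd(A),\gd(B),2\}$, and the taut spectrum of $G$ is equivalent to the union of the spectra of $A$ and $B$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
Choose non-trivial elements $a\in A$ and $b\in B_\alpha$. Let $G_\alpha$ be the quotient of $A\ast B_\alpha$ by the relator
\[w=ab\,a^2b^2\cdots a^{20}b^{20}.\]
The syllables of $w$ and $w^{-1}$ are all distinct, so a piece has at most two syllables and $C'(1/12)$ holds. The factors embed in $G_\alpha$, and $G_\alpha$ is torsion-free because $w$ is not a proper power~\cite[Sections~V.9 and~V.10]{LS01}.

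By Theorem~\ref{thm:MS}, $G_\alpha$ is one-ended, $\gd(G_\alpha)=\gd(A)$, and the spectrum of $G_\alpha$ is equivalent to that of $B_\alpha$. So no two of these groups are quasi-isometric. Also $\gdvc(G_\alpha)\ge\gdvc(A)$, since $A$ is a subgroup.

It remains to prove the reverse inequality. The torsion-free group $G=G_\alpha$ is hyperbolic relative to $\{A,B_\alpha\}$, see~\cite{Osi06a}. Let $\mathcal P$ consist of $A$, $B_\alpha$, and one representative of each conjugacy class of maximal loxodromic cyclic subgroups. By~\cite{Osi06a,Osi06b}, every non-trivial element of $G$ fixes exactly one point of $\bigsqcup_{P\in\mathcal P}G/P$. Form the double mapping cylinder of
\[EG\longleftarrow\bigsqcup_{P\in\mathcal P}G\times_PEP\longrightarrow\bigsqcup_{P\in\mathcal P}G\times_P\evc P.\]
It is contractible, because the right-hand map is a homotopy equivalence. Its stabilizers are cyclic. The fixed set of a non-trivial cyclic subgroup lies in a single copy of some $\evc P$, and so it is contractible. We have built a model for $\evc G$ of dimension at most $\max\{\gd(A)+1,\gdvc(A)\}=\gdvc(A)$.
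\end{proof}

\end{document}
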